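# A short existence proof for the 1-Laplacian with singular gradient and source terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Giachetti, Oliva and Petitta on the Dirichlet problem for $-\Delta_1u=g(u)|Du|+h(u)f$. We approximate by Robin problems, which are solved by minimisation. The only a priori estimate comes from the test function $1$. One further family of test functions then gives the absence of jumps, the identity $(z,Du)=|Du|$, the boundary condition and the $L^\infty$ bound. No growth rate of $g$ or $h$ at the origin is used.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded open set with Lipschitz boundary. We consider
$$
-\Delta_1u=g(u)|Du|+h(u)f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}
$$
The following assumptions are in force throughout. The functions $g:[0,\infty)\to(0,\infty]$ and $h:[0,\infty)\to[0,\infty]$ are continuous, and finite on $(0,\infty)$. Moreover $h(\infty):=\limsup_{s\to\infty}h(s)$ is finite, $0\le f\in L^N(\Omega)$, and
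$$
\Lambda\,h(\infty)<1,\qquad\text{where }\Lambda:=\mathcal S_1\|f\|_{L^N(\Omega)}. \tag{2}
$$
Here $\mathcal S_1$ is the best constant of the embedding $W^{1,1}_0(\Omega)\subset L^{N/(N-1)}(\Omega)$, which does not depend on $\Omega$. We write $\mathcal H=\mathcal H^{N-1}$ and set $\infty\cdot0=0$. The remaining notation is recalled in Section 2.

**Definition** ([GOP, Definition 3.1]). A function $0\le u\in BV(\Omega)$ is a *solution* of (1) if $g(u^*)\in L^1_{\rm loc}(\Omega,|Du|)$, $h(u)f\in L^1_{\rm loc}(\Omega)$, and there is $z\in\mathcal{DM}^\infty(\Omega)$ with $|z|\le1$ such that
$$
-\operatorname{div}z=g(u^*)|Du|+h(u)f\quad\text{as measures in }\Omega, \tag{3}
$$
$$
(z,Du)=|Du|\quad\text{as measures in }\Omega, \tag{4}
$$
$$
u\,(1+[z,\nu])=0\quad\mathcal H\text{-a.e. on }\partial\Omega. \tag{5}
$$

### Known results

The main theorem of Giachetti, Oliva and Petitta is the following.

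**Theorem A** ([GOP, Theorems 3.3 and 3.5]). *Let $f>0$ a.e. Suppose that $g(s)\le c_1s^{-\theta}$ and $h(s)\le c_2s^{-\gamma}$ near $0$, with $0<\theta<1$ and $0<\gamma\le1$. Then (1) has a solution $u\in L^\infty(\Omega)$ with $D^ju=0$.*

With additional arguments, they also treat $\theta=1$ [GOP, Theorem 4.1]. There they assume that $f$ is locally bounded away from zero, that $\limsup_{s\to0}sg(s)<1$, and that $\int_s^1g=O(h(s))$ as $s\to0$. In [GOP, Section 5] they allow $\gamma>1$ and $f\ge0$, with a weaker notion of solution.

Martínez Aparicio, Oliva and Petitta [MOP2] have recently reached stronger singularities. For $g=\lambda s^{-\theta}$, $h=s^{-\gamma}$ and $0<f\in L^{N,\infty}(\Omega)$, they obtain a bounded $BV$ solution for all $\lambda,\theta,\gamma>0$, provided that $f$ is locally bounded away from zero when $\theta\ge1$. For $g\equiv0$, they had shown earlier that no growth condition on $h$ at $0$ is needed [MOP1].

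### What is new

Our contribution is a short proof of Theorem A. It proves the following stronger statement at no extra cost.

**Theorem 1.** *Suppose that either*

1. *$h(0)=\infty$ and $f>0$ a.e., or*
2. *$h(0)<\infty$ and $\int_0^1g<\infty$.*

*Then (1) has a solution $u\in L^\infty(\Omega)$ with $D^ju=0$.*

The hypotheses of Theorem A imply case 1 or case 2, according to the value of $h(0)$. So do those of [GOP, Theorem 4.1]. In case 1, both singularities are arbitrary and $f$ need not be locally bounded away from zero. Section 4 deduces the remaining existence theorems of [GOP].

The table shows what happens to each part of the original proof.

| Task | In [GOP] | Here |
|---|---|---|
| Approximate solutions | An existence theorem for natural growth equations, and a fixed point | Direct minimisation |
| Compactness | An auxiliary problem, and estimates on three ranges of $u$ (Lemmas 3.7, 3.9–3.11) | The test function $1$ |
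| Finiteness of $\operatorname{div}z$ | Lemma 2.3 | The same estimate |
| Absence of jumps | One-sided normal traces on hypersurfaces (Lemma 3.12) | The equality case in (16) |
| Singularity of $g$ | A singular chain rule (Lemma 2.4) | The Lipschitz chain rule suffices |
| Singularity of $h$ | A double limit in the approximate source | Fatou's lemma and Step 7 |
| Boundary condition | A separate argument with $u^m$, $m\to\infty$ | The boundary part of (13) |

The proof in [MOP2], as outlined in Sections 1.1 and 2 of that paper, uses an appendix on the approximate problems, a bootstrap argument for the estimates, a separate result on jumps, and a singular chain rule. None of these is needed here.

Several ingredients are borrowed. The exponential change of unknown is classical [KK], and Moser [Mo] used it in a limit $p\to1$. Robin problems with $p\to1$ are studied in [MRS, DOS]. The construction of $z$ is that of [ABCM], and exponential test functions go back at least to [BMP]. That gradient terms exclude jumps was found in [ADS, MS]. A chain of inequalities like (16) appears in [GOP], where it is used after jumps have been excluded. We use it to exclude them.

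## 2. Standard facts

We use only basic $BV$ calculus and the Gauss–Green formula. In this section $v\in BV(\Omega)\cap L^\infty(\Omega)$. Boundary values are traces, and boundary integrals are taken with respect to $\mathcal H$.

**Chain rule** ([AFP, Sections 3.7–3.10]). The precise representative $v^*$ is the approximate limit of $v$ at Lebesgue points, and is $(v^++v^-)/2$ on the jump set $J_v$. It is defined $\mathcal H$-a.e., and mollifications of $v$ converge to it $\mathcal H$-a.e. Write $Dv=\tilde Dv+D^jv$ for the decomposition into diffuse and jump parts. The measure $|\tilde Dv|$ vanishes on every level set of $v^*$. For $\psi$ Lipschitz and piecewise $C^1$, we have $\psi(v)\in BV(\Omega)$ and
$$
D\psi(v)=\psi'(v^*)\tilde Dv+\big(\psi(v^+)-\psi(v^-)\big)\nu_v\,\mathcal H|_{J_v}.
$$
Traces commute with $\psi$. If $v\ge0$, then $v^*>0$ on $J_v$, and therefore
$$
|Dv|(\{v^*=0\})=0. \tag{6}
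$$

**Extension by zero** ([AFP, Section 3.8]). The zero extension $\bar v$ belongs to $BV(\mathbb R^N)$, and $|D\bar v|=|Dv|+|v|\,\mathcal H|_{\partial\Omega}$. For $0\le\phi\in C_c(\mathbb R^N)$, the functional $v\mapsto\int\phi\,d|D\bar v|$ is lower semicontinuous under $L^1$ convergence. The Hölder and Sobolev inequalities give
$$
\int_\Omega f|v|\le\Lambda\,|D\bar v|(\mathbb R^N). \tag{7}
$$

**Gauss–Green formula** ([An, CF, Ca]). The space $\mathcal{DM}^\infty(\Omega)$ consists of the bounded vector fields whose divergence is a finite measure. Let $z$ be such a field, with $|z|\le1$. Then $|\operatorname{div}z|\ll\mathcal H$, and
$$
(z,Dv):=\operatorname{div}(vz)-v^*\operatorname{div}z
$$
is a measure with $|(z,Dv)|\le|Dv|$. The field has a normal trace $[z,\nu]$ on $\partial\Omega$, with $|[z,\nu]|\le1$. For $\phi\in C^1_c(\mathbb R^N)$,
$$
\int_\Omega\phi\,d(z,Dv)+\int_\Omega\phi v^*\,d(\operatorname{div}z)+\int_\Omega v\,z\cdot\nabla\phi=\int_{\partial\Omega}\phi v\,[z,\nu]. \tag{8}
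$$

We also need a known consequence of these facts. If $D^jv=0$ and $\psi$ is as above, then
$$
(z,D\psi(v))=\psi'(v^*)\,(z,Dv). \tag{9}
$$
To see this, let $z_\delta=z*\rho_\delta$ be a mollification. For $w\in BV\cap L^\infty$ and $\phi\in C_c^1(\Omega)$, as $\delta\to0$,
$$
\int_\Omega\phi\,z_\delta\cdot dDw=-\int_\Omega w\,z_\delta\cdot\nabla\phi-\int_\Omega(\phi w)*\rho_\delta\;d(\operatorname{div}z)\longrightarrow\int_\Omega\phi\,d(z,Dw).
$$
Along a subsequence, $z_\delta$ converges weakly\* in $L^\infty(\Omega,|Dv|)^N$ to some $\hat z$. Taking $w=v$ and $w=\psi(v)$ gives $(z,Dv)=\hat z\cdot Dv$ and $(z,D\psi(v))=\psi'(v^*)\,\hat z\cdot Dv$, which proves (9).

## 3. Proof of Theorem 1

By (2), there are $k>0$ and $\kappa<1$ such that $\Lambda h\le\kappa$ on $[k,\infty)$. Put $K=k+1$ and multiply $h(s)$ by $\min\{1,(K-s)^+\}$. We may thus assume that $h(K)=0$. This modification is harmless, because Step 6 shows that $u\le k$.

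Cases 1 and 2 play no role until Step 7.

### Step 1. Robin approximations

For $n\ge1$ let $p=1+1/n$ and $X=W^{1,p}(\Omega)\cap L^\infty(\Omega)$. On $[0,K]$ define
$$
g_n=\min\{g,n\},\qquad h_n=\min\{h,n\},\qquad b_n(s)=\min\{ns,1\},\qquad E_n(s)=\exp\int_0^sg_n .
$$
The map $s\mapsto\int_0^s(E_n)^n$ is a $C^1$ diffeomorphism of $[0,K]$ onto an interval $[0,Y]$. Let $U$ be its inverse, extended by $0$ on $(-\infty,0)$ and by $K$ on $(Y,\infty)$. Let $A$ and $B$ be primitives of the bounded continuous functions $(E_nh_n)\circ U$ and $(E_nb_n)\circ U$. Consider
$$
I(y)=\frac1p\int_\Omega|\nabla y|^p+\int_{\partial\Omega}B(y)-\int_\Omega fA(y),\qquad y\in X.
$$
Both $A$ and $B$ are nondecreasing. Moreover $A$ is constant on $[Y,\infty)$, and $B$ is constant on $(-\infty,0]$. Hence truncating $y$ to $[0,Y]$ does not increase $I$.

There is therefore a minimising sequence with values in $[0,Y]$, and it is bounded in $W^{1,p}(\Omega)$. By weak lower semicontinuity and compactness of the Sobolev and trace embeddings, $I$ has a minimiser $y$ on $X$ with $0\le y\le Y$.

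Set $u_n=U(y)$ and $z_n=|\nabla u_n|^{p-2}\nabla u_n$. Then $0\le u_n\le K$ and $|\nabla y|^{p-2}\nabla y=E_n(u_n)z_n$. The Euler–Lagrange equation reads
$$
\int_\Omega E_n(u_n)\,z_n\cdot\nabla\zeta+\int_{\partial\Omega}E_n(u_n)b_n(u_n)\,\zeta=\int_\Omega E_n(u_n)h_n(u_n)f\,\zeta\qquad(\zeta\in X). \tag{10}
$$
Taking $\zeta=\varphi/E_n(u_n)$, we obtain for every $\varphi\in X$
$$
\int_\Omega z_n\cdot\nabla\varphi+\int_{\partial\Omega}b_n(u_n)\varphi=\int_\Omega\mu_n\varphi,
\qquad \mu_n:=g_n(u_n)|\nabla u_n|^p+h_n(u_n)f. \tag{11}
$$

### Step 2. The estimate

The choice $\varphi=1$ in (11) gives
$$
\int_\Omega\mu_n\le\mathcal H(\partial\Omega).
$$
Since $g_n\ge\min_{[0,K]}g_1>0$, it follows that $\int_\Omega|z_n|^{n+1}=\int_\Omega|\nabla u_n|^p\le C$, with $C$ independent of $n$.

By Young's inequality $r\le r^p+1/n$, the sequence $(u_n)$ is bounded in $W^{1,1}(\Omega)$. By Hölder's inequality, $\limsup_n\|z_n\|_{L^q}\le|\Omega|^{1/q}$ for each $q<\infty$. Hence, along a subsequence,
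$$
u_n\to u\ \text{ a.e.},\qquad z_n\rightharpoonup z\ \text{ in }L^2(\Omega)^N .
$$
Here $u\in BV(\Omega)$ and $0\le u\le K$. Also $\|z\|_{L^q}\le|\Omega|^{1/q}$ for all $q<\infty$, so $|z|\le1$.

By (11), $\mu_n\to\mu:=-\operatorname{div}z$ in distributions. Thus $\mu$ is a nonnegative measure of mass at most $\mathcal H(\partial\Omega)$, and $z\in\mathcal{DM}^\infty(\Omega)$. Finally, $h_n(u_n)f\to F:=h(u)f$ a.e., and $F\in L^1(\Omega)$ by Fatou's lemma. Put
$$
m=\mu-F\,dx .
$$
Equation (3) is the assertion that $m=g(u^*)|Du|$.

### Step 3. Two inequalities

Fix $t\in(0,K)$. The function $\Gamma_t(s)=\int_t^{\max\{s,t\}}g$ is Lipschitz on $[0,K]$. Set
$$
v=\Gamma_t(u),\qquad w=e^v-1,
$$
and define $v_n,w_n$ from $u_n$ in the same way. Take $n$ so large that $g_n=g$, $h_n=h$ and $b_n=1$ on $[t,K]$. Then
$$
a_n:=z_n\cdot\nabla v_n=\chi_{\{u_n>t\}}\,g_n(u_n)|\nabla u_n|^p\ \ge\ |\nabla v_n|-\tfrac1n\max_{[t,K]}g .
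$$
Since $\mu_n\ge a_n+h_n(u_n)f$, lower semicontinuity and Fatou's lemma give the first inequality:
$$
m\ge|Dv|\quad\text{in }\Omega. \tag{12}
$$

Next take $\varphi=w_n\phi$ in (11), where $0\le\phi\in C^1_c(\mathbb R^N)$. We have
$$
z_n\cdot\nabla w_n=a_n+w_na_n,\qquad w_n\mu_n=w_na_n+w_nh_n(u_n)f,\qquad b_n(u_n)w_n=w_n .
$$
The terms $w_na_n$ cancel, leaving
$$
\int_\Omega\phi\,a_n+\int_{\partial\Omega}\phi\,w_n=\int_\Omega w_n\big(h_n(u_n)f\phi-z_n\cdot\nabla\phi\big).
$$
Since $w_n\ge v_n$, the left side is at least $\int\phi\,d|D\bar v_n|-o(1)$. On the right side, $w_n\to w$ in $L^2$. Moreover $w_nh_n(u_n)$ is uniformly bounded, because $w_n=0$ where $u_n\le t$. Passing to the limit gives the second inequality:
$$
\int_{\mathbb R^N}\phi\,d|D\bar v|\le\int_\Omega w\,(F\phi-z\cdot\nabla\phi). \tag{13}
$$

By (8), the right side of (13) equals
$$
\int_\Omega\phi\,d(z,Dw)-\int_\Omega\phi\,w^*\,dm-\int_{\partial\Omega}\phi\,w\,[z,\nu].
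$$
As $\phi\ge0$ is arbitrary, (13) is an inequality between finite measures on $\mathbb R^N$. Its restrictions to $\Omega$ and to $\partial\Omega$ are
$$
|Dv|+w^*m\le(z,Dw)\quad\text{in }\Omega, \tag{14}
$$
$$
v\le-w\,[z,\nu]\quad\mathcal H\text{-a.e. on }\partial\Omega. \tag{15}
$$

### Step 4. The interior

We have the following chain of inequalities between finite measures:
$$
(1+w^*)|Dv|\ \overset{(12)}{\le}\ |Dv|+w^*m\ \overset{(14)}{\le}\ (z,Dw)\ \le\ |Dw|\ \le\ (1+w^*)|Dv|. \tag{16}
$$
The last inequality comes from the chain rule for $w=e^v-1$. Off $J_v$ it is an equality. On $J_v$ it is strict, by strict convexity of the exponential:
$$
\big|e^{v^+}-e^{v^-}\big|<\frac{e^{v^+}+e^{v^-}}2\,|v^+-v^-| .
$$
The two ends of (16) coincide, so equality holds throughout. Consequently
$$
\mathcal H(J_v)=0,\qquad (z,Dw)=|Dw|,\qquad m=|Dv|\ \text{ on }\{w^*>0\}.
$$

The function $\Gamma_t$ is strictly increasing on $[t,K]$, so each point of $J_u$ lies in $J_{\Gamma_t(u)}$ for some rational $t>0$. Hence $\mathcal H(J_u)=0$, that is, $D^ju=0$. In particular, $\psi(u)^*=\psi(u^*)$ holds $\mathcal H$-a.e. for every continuous $\psi$.

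By (9) and the chain rule, the other two conclusions now say that
$$
(z,Du)=|Du|\quad\text{and}\quad m=g(u^*)|Du|\qquad\text{on }\{u^*>t\}.
$$
Let $t\downarrow0$. The remaining set $Z=\{u^*=0\}$ is $|Du|$-null by (6). This proves (4), and also
$$
-\operatorname{div}z=g(u^*)|Du|+h(u)f+m|_Z . \tag{17}
$$
In particular $g(u^*)\in L^1(\Omega,|Du|)$.

### Step 5. The boundary condition

For $\mathcal H$-a.e. $x\in\partial\Omega$, inequality (15) holds for all rational $t\in(0,K)$. If $0<t<u(x)$, it gives
$$
1\ge-[z,\nu](x)\ge\frac{r}{e^r-1},\qquad r=\Gamma_t(u(x))>0 .
$$
As $t\uparrow u(x)$ we have $r\to0$. Hence $[z,\nu](x)=-1$ whenever $u(x)>0$, which is (5).

### Step 6. The bound $u\le k$

Suppose that $M=\|u\|_{L^\infty}>k$, and take $t\in(k,M)$. Then $v\not\equiv0$ and $w\le e^{\Gamma_t(M)}v$. Using (13) with $\phi=1$ on $\overline\Omega$, and then (7), we get
$$
0<|D\bar v|(\mathbb R^N)\le e^{\Gamma_t(M)}\Big(\max_{[k,K]}h\Big)\int_\Omega fv\le\kappa\,e^{\Gamma_t(M)}\,|D\bar v|(\mathbb R^N).
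$$
Thus $1\le\kappa e^{\Gamma_t(M)}$. Letting $t\uparrow M$ gives $1\le\kappa$, a contradiction.

### Step 7. The zero level

By (17), it remains to show that $m(Z)=0$. Recall that $0\le m\le\mu$.

*Case 1.* Let $\chi_j=\min\{ju,1\}$. By (4) and (9), $(z,D\chi_j)=|D\chi_j|$. By the definition of the pairing, this gives
$$
|D\chi_j|-\operatorname{div}(\chi_jz)=\chi_j^*\mu\le\mu|_{\Omega\setminus Z}. \tag{18}
$$
Since $h(0)=\infty$, $f>0$ and $F\in L^1(\Omega)$, we have $u>0$ a.e. So $\chi_j\to1$ a.e. Dropping $|D\chi_j|$ in (18) and letting $j\to\infty$ gives $\mu\le\mu|_{\Omega\setminus Z}$. Hence $\mu(Z)=0$.

*Case 2.* Now $h$ is bounded, and $E_n$ converges uniformly on $[0,K]$ to $E(s)=\exp\int_0^sg$. Put $W=E(u)\ge1$. Passing to the limit in (10) with $\zeta\in C^1_c(\Omega)$ gives $-\operatorname{div}(Wz)=WF$.

As $t\downarrow0$ we have $1+w\to W$ uniformly, while $|Dw|\le E(K)\,m$ by (16) and (12). So $W\in BV(\Omega)$, and
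$$
m\le W^*m=\operatorname{div}(Wz)-W^*\operatorname{div}z=(z,DW)\le|DW| .
$$
Since $W^*=1$ on $Z$, formula (6) applied to $W-1$ gives $|DW|(Z)=0$.

In both cases $m(Z)=0$, so (3) holds. This proves Theorem 1, and with it Theorem A. ∎

## 4. Complements

Neither of the following is needed for Theorem A.

**Lorentz data.** The proof uses $f\in L^N(\Omega)$ only through $f\in L^1(\Omega)$ and (7). So Theorem 1 holds for every $0\le f\in L^1(\Omega)$ that satisfies (7) with some $\Lambda$ such that $\Lambda h(\infty)<1$. This includes $f\in L^{N,\infty}(\Omega)$ with $\Lambda=\tilde{\mathcal S}_1\|f\|_{L^{N,\infty}}$, where $\tilde{\mathcal S}_1$ is the best constant of the embedding $W_0^{1,1}\subset L^{N/(N-1),1}$. These are the data considered in [GOP, Remark 3.4] and [MOP2].

**Data that may vanish.** When $h(0)=\infty$ and $f$ is only nonnegative, [GOP, Definition 5.1] uses a modified notion of solution involving $\chi=\chi_{\{u>0\}}$. The pair $(u,z)$ constructed above is a solution in that sense too.

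**Proposition 2.** *Let $h(0)=\infty$ and $f\ge0$. The pair $(u,z)$ of Steps 1–6 satisfies $u\in BV(\Omega)\cap L^\infty(\Omega)$, $D^ju=0$ and (5). Moreover $\chi\in BV(\Omega)$, and*
$$
-\chi^*\operatorname{div}z=g(u^*)\chi^*|Du|+h(u)f,\qquad(\chi z,Du)=|Du| .
$$

*Proof.* The first assertions were proved in Steps 1–6. Formula (18) also holds, since its derivation used only (4) and (9). By (8) with $\phi=1$ and by (5), we have $|D\chi_j|(\Omega)\le\mu(\Omega)$. Since $\chi_j\to\chi$ in $L^1$, it follows that $\chi\in BV(\Omega)$. Lower semicontinuity in (18) then yields
$$
\chi^*\mu=(z,D\chi)-\operatorname{div}(\chi z)\le|D\chi|-\operatorname{div}(\chi z)\le\mu|_{\Omega\setminus Z}.
$$
Because $u$ has no jumps, $\chi^*=1$ holds $\mathcal H$-a.e. off $Z$, and in particular $|Du|$-a.e. Hence $\chi^*\mu=\mu|_{\Omega\setminus Z}$. On $\{u=0\}$ the integrable function $F$ takes only the values $0$ and $\infty$, so it vanishes a.e. there. The first identity now follows from (17).

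Formula (6) applied to $1-\chi$ shows that $|D\chi|$ is concentrated on $Z$. Therefore
$$
u^*\operatorname{div}(\chi z)=u^*(z,D\chi)+u^*\chi^*\operatorname{div}z=u^*\operatorname{div}z .
$$
Since $u\chi=u$, this gives $(\chi z,Du)=(z,Du)=|Du|$. ∎

Proposition 2 contains [GOP, Theorems 5.3 and 5.4], where $h(0)=\infty$ is a standing assumption. It also gives $u\in BV(\Omega)$, whereas those theorems give global $BV$ regularity only for $u^{\max\{1,\gamma\}}$.
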